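\documentclass{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\mpp}{\mu_+[\pt]}
\newcommand{\mmp}{\mu_-[\pt]}
\newcommand{\mpc}{\mu_+[C]}
\newcommand{\mmc}{\mu_-[C]}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title{A short proof of the Weyl algebra action for Hilbert schemes
of points on a locally planar curve}
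\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rennemo showed that a Weyl algebra acts on the homology of the Hilbert schemes
of points of a proper, integral, locally planar curve, and that the lowest
weight vectors form the homology of the compactified Jacobian. We give a short
proof of this theorem. A single dimension estimate, obtained by an induction on
socles, reduces the commutation relations to the case of smooth curves, where
they amount to adding and subtracting points of a divisor.
\end{abstract}

\section{Introduction}
Fix a complex curve $C$ of arithmetic genus $g$ which is proper, integral and
locally planar, together with a nonsingular point $x\in C$. We write $C^{[n]}$
for its Hilbert scheme of $n$ points, $J$ for its compactified Jacobian, and
$AJ:C^{[n]}\to J$ for the Abel--Jacobi map $Z\mapsto\cI_Z(nx)$. All homology
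groups have rational coefficients.

Rennemo \cite{Ren} constructed a second grading $D$ on $H_*(J)$ for which
\begin{equation}
\label{eqn:Macdonald}
H_*(C^{[n]})\cong\bigoplus_{m\le n}D_mH_*(J)\otimes\Sym^{n-m}(\QQ\oplus\QQ[2]).
\end{equation}
Both the grading and the formula come from an action of a Weyl algebra. Our aim
is to give a simpler proof of his theorem on this action.

\subsection{The Weyl algebra action}
Set $V(C)=\bigoplus_{n\ge0}H_*(C^{[n]})$. Let $i:C^{[n]}\to C^{[n+1]}$ be the
map adding the point $x$. Let $C^{[n,n+1]}$ be the flag Hilbert scheme of pairs
$Z\subset Z'$, with its projections
\[
C^{[n]}\xleftarrow{\ p\ }C^{[n,n+1]}\xrightarrow{\ q\ }C^{[n+1]}.
\]
Rennemo's operators on $V(C)$ are
\[
\mpp=i_*,\qquad \mmp=i^!,\qquad \mpc=q_*p^!,\qquad \mmc=p_*q^!,
\]
with Gysin maps whose definitions we recall in Section \ref{sec:operators}.

\begin{thm}[{\cite[Thm.\ 1.2]{Ren}}]\leavevmode
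\label{thm:main}
\begin{enumerate}[(i)]
\item We have $[\mmp,\mpc]=[\mmc,\mpp]=\id$, and the remaining four commutators
among these operators vanish.
\item With $W=\ker\mmp\cap\ker\mmc$, the action gives an isomorphism
\[
W\otimes\QQ[\mpp,\mpc]\xrightarrow{\ \sim\ }V(C).
\]
\item The restriction of $AJ_*:V(C)\to H_*(J)$ to $W$ is an isomorphism.
\end{enumerate}
\end{thm}

Formula \eqref{eqn:Macdonald} follows on taking
$D_mH_*(J)=AJ_*(W\cap H_*(C^{[m]}))$.

\subsection{About the proof}
The substance of the theorem is in part (i). The operators are defined using a
family of curves $\cC\to B$ containing $C$, and they come from correspondences
over $B$. One of the six relations is an identity of line bundles. Transposing
correspondences reduces the other five to three.

Each of these three says that a certain cycle class is zero. We do not compute
any intersection product over the singular curves. We only bound the set on
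which the class is \emph{supported}, and find that over the discriminant this
set is too small to carry a cycle of the required dimension. The same estimate
serves for all three relations.

\begin{prop}
\label{thm:estimate}
For every proper, integral, locally planar curve $C$ and every $n\ge0$,
\[
\dim\bigl(C^{[n,n+1]}\times_{C^{[n+1]}}C^{[n,n+1]}\bigr)\le n+1.
\]
In particular, restricting to the diagonal, $\dim C^{[n,n+1]}\le n+1$.
\end{prop}

We prove this from scratch by an induction whose step removes the whole socle of
a subscheme at one point. It then remains to check the three relations on smooth
curves, and this is the six-line table in Section \ref{sec:smooth}.

\subsection{Other homology theories}
Dualising Theorem \ref{thm:main} gives its version in cohomology. The theorem
also holds for rational Chow groups \cite{Ren}, and our proof covers that case;
see Section \ref{sec:chow}.

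\subsection{Relation to earlier work}
With a filtration in place of the grading, \eqref{eqn:Macdonald} is due to
Maulik and Yun \cite{MY} and to Migliorini and Shende \cite{MS}. For families of
smooth curves the Weyl algebra action appears in work of Polishchuk \cite{Pol}
and of Moonen and Polishchuk \cite{MP}. Kivinen \cite{Kiv} extended Rennemo's
argument to reducible curves. More recently, Zhao \cite{Zha} has treated a
commutation relation for related Hecke operators by means of derived fibre
products.

The closest proof to ours is Rennemo's own. From it we take the idea of
composing correspondences in a family, the deduction of (ii) from (i), and the
use of large $n$ in (iii). He too discards the discriminant by a dimension count
when proving $[\mpc,\mmc]=0$. The method of evaluating a commutator at the
generic points of its support goes back to Nakajima \cite{Nak}.

The proof in \cite{Ren} identifies each composition, over all of $B$, with the
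fundamental class of a fibre product, using bivariant homology. For this it
shows that the relative flag Hilbert scheme is irreducible and that its two
fibre squares are equidimensional and generically reduced. These facts rest on
Iarrobino's dimension formula for punctual Hilbert schemes, on an embedding of
$C$ in a smooth surface $S$, and on the Cheah--Tikhomirov theorem that
$S^{[n,n+1]}$ is smooth. Our argument uses none of this. Apart from standard
intersection theory, we quote the existence of the family \cite{She}, which is
needed to state the theorem, the connectedness of Hilbert schemes \cite{Fog},
and, for (iii), the description of $AJ$ for large $n$ \cite{AK}.

The idea of the induction in Section \ref{sec:flag} is borrowed from the theory
of surfaces. There Ellingsrud and Str{\o}mme \cite{ES} bounded the loci of
ideals with many generators by comparing socles with generators, and Bayer, Chen
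and Jiang \cite{BCJ} found the exact dimensions. Lemma \ref{thm:socle} is a
version for curves of the upper bound in \cite{BCJ}, and its proof adapts their
induction through nested Hilbert schemes.

\subsection{Plan of the paper}
Section \ref{sec:operators} recalls the operators, and Section
\ref{sec:deduction} derives parts (ii) and (iii) of the theorem from part (i).
Section \ref{sec:convolution} lists the facts about correspondences that we
need, and Section \ref{sec:relations} proves part (i). Proposition
\ref{thm:estimate} is proved in Section \ref{sec:flag}, which is independent of
the other sections.

\section{Construction of the operators}
\label{sec:operators}
The definitions in this section are those of \cite[Sec.\ 2]{Ren}. Hilbert
schemes with negative index are empty.

\subsection{The family of curves}
By \cite[Cor.\ 15]{She}, $C$ is the fibre $\cC_0$ of a flat proper family
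$\cC\to B$, with $B$ nonsingular, whose relative Hilbert schemes $\cC^{[n]}$ are
all nonsingular. Replacing $B$ by an \'etale neighbourhood of $0$, we arrange
that $B$ is connected, that all fibres are integral and locally planar, and that
$x$ extends to a section through nonsingular points of the fibres. We fix any
such family, put $b=\dim B$, and write $x$ for the marked point of every fibre.

Let $U\subset B$ be the open set parametrising smooth curves. Since
$\cC=\cC^{[1]}$ is nonsingular, $U$ is dense by generic smoothness. The Hilbert
schemes of points of a connected projective scheme are connected
\cite[Prop.\ 2.3]{Fog}, so $\cC^{[n]}$ is connected. It is therefore
irreducible, and looking over $U$ we see that its dimension is $b+n$.

\subsection{The operators $\mu_\pm[\pt]$}
For a finite subscheme $Z$ of a fibre, let $i(Z)=Z+x$ be the subscheme with
ideal $\cI_Z\cI_x$. As $\cI_x$ is invertible, every subscheme containing $x$ is
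uniquely of the form $Z+x$, and $Z+x\subset Z'+x$ if and only if $Z\subset Z'$.
The same holds for flat families of subschemes.

The universal ideal on $C^{[n]}\times C$ is invertible near
$C^{[n]}\times\{x\}$. Let $L_n$ be the dual of its restriction to
$C^{[n]}\times\{x\}$.

\begin{lemma}
\label{thm:divisor}
The map $i$ embeds $C^{[n-1]}$ in $C^{[n]}$ as a Cartier divisor with line
bundle $L_n$. Moreover $i^*L_{n+1}\cong L_n$.
\end{lemma}
\begin{proof}
The inclusion of the universal ideal in $\cO$ gives a section of $L_n$. Its zero
scheme parametrises the subschemes containing $x$, so is $i(C^{[n-1]})$. Near a
subscheme having length $k\ge1$ at $x$, the space $C^{[n]}$ is analytically a
product of open sets in $C^{[n-k]}$ and in the space of monic polynomials of
degree $k$ in a local coordinate at $x$. The section is the constant coefficient
of the polynomial, which is not a zero divisor. Finally, pulling back the
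universal ideal along $i$ gives the universal ideal tensored with $\cI_x$, and
this factor is trivial on $C^{[n]}\times\{x\}$.
\end{proof}

We thus have a Gysin map $i^!$, and the operators are $\mpp=i_*$ and $\mmp=i^!$.
Write $\omega$ for the cap product with $c_1(L_n)$ on $H_*(C^{[n]})$. For a
Cartier divisor, both $i_*i^!$ and $i^!i_*$ are given by the first Chern class
of its line bundle. Hence the lemma shows that
\begin{equation}
\label{eqn:omega}
\mpp\mmp=\omega=\mmp\mpp.
\end{equation}

\subsection{The operators $\mu_\pm[C]$}
\label{sec:muC}
Let $\cC^{[n,n+1]}\subset\cC^{[n]}\times_B\cC^{[n+1]}$ be the relative flag
Hilbert scheme. Over $U$ it is isomorphic to $\cC^{[n]}\times_B\cC$ through
$(D,y)\mapsto(D,D+y)$, so this part is nonsingular and irreducible of dimension
$b+n+1$. The remainder has smaller dimension by Proposition \ref{thm:estimate}.
We therefore have a fundamental class
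\[
[\cC^{[n,n+1]}]\in H^{\BM}_{2(b+n+1)}(\cC^{[n,n+1]})
\]
in Borel--Moore homology. Duality on the manifold $\cC^{[n]}$ gives
\begin{equation}
\label{eqn:duality}
H_k(C^{[n]})\cong H^{2(b+n)-k}(\cC^{[n]},\cC^{[n]}\setminus C^{[n]}).
\end{equation}
To define $p^!\alpha\in H_*(C^{[n,n+1]})$, regard $\alpha$ as a cohomology class
with supports by \eqref{eqn:duality}, pull it back to $\cC^{[n,n+1]}$, and cap
with the fundamental class. The other projection defines $q^!$ in the same way.
The operators are $\mpc=q_*p^!$ and $\mmc=p_*q^!$.

\section{From the commutation relations to the main theorem}
\label{sec:deduction}
Here we assume part (i) of Theorem \ref{thm:main}. Part (ii) follows from a
standard lemma.

\begin{lemma}
\label{thm:weyl}
Let $t$ and $\partial$ be endomorphisms of a $\QQ$-vector space $V$, with
$[\partial,t]=\id$ and $\partial$ locally nilpotent. Then
$\ker\partial\otimes\QQ[t]\to V$ is bijective.
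\end{lemma}
\begin{proof}
For $w\in\ker\partial$ we have $\partial^kt^kw=k!\,w$. So $t^k/k!$ is a right
inverse of $\partial^k:\ker\partial^{k+1}\to\ker\partial$. Hence $t^k$ is
injective on $\ker\partial$, and
$\ker\partial^{k+1}=\ker\partial^k\oplus t^k\ker\partial$. Now use induction on
$k$ and $V=\bigcup_k\ker\partial^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
The operators $\mmp$ and $\mmc$ lower $n$, so they are locally nilpotent. Apply
the lemma to $(t,\partial)=(\mpc,\mmp)$ on $V(C)$, and then to $(\mpp,\mmc)$,
which preserve $\ker\mmp$. This gives
\begin{equation}
\label{eqn:kernel}
V(C)=\ker\mmp\otimes\QQ[\mpc],\qquad\ker\mmp=W\otimes\QQ[\mpp].
\end{equation}
As $\mpp$ and $\mpc$ commute, the claim follows.
\end{proof}

For (iii) we use the theorem of Altman and Kleiman \cite[Sec.\ 8]{AK} that
$AJ:C^{[n]}\to J$ is a $\PP^{n-g}$-bundle when $n\ge2g-1$, the fibre through $Z$
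being the space of lines in $\Hom(\cI_Z,\cO_C)$. Over this fibre the universal
ideal is $\cO(-1)\boxtimes\cI_Z$, so $L_n$ restricts to $\cO(1)$.

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Fix a degree $j\ge0$, and take any $n\ge2g-1$ such that $r=n-g$ satisfies
$2r\ge j$. By the projective bundle theorem, the coordinates
$\alpha_k=AJ_*(\omega^k\alpha)$, $0\le k\le r$, define an isomorphism
$H_*(C^{[n]})\cong H_*(J)^{r+1}$. If $\alpha$ has degree $j$, then
$\omega^{r+1}\alpha=0$, so $\omega\alpha$ has coordinates
$(\alpha_1,\dots,\alpha_r,0)$. It follows that
\[
AJ_*:\ker\omega\cap H_j(C^{[n]})\to H_j(J)
\]
is an isomorphism. Part (ii) shows that $\mpp$ is injective, so
$\ker\omega=\ker\mmp$ by \eqref{eqn:omega}. By \eqref{eqn:kernel}, the source of
this isomorphism is then $\bigoplus_{m\le n}\mpp^{n-m}W_{j,m}$, where
$W_{j,m}=W\cap H_j(C^{[m]})$. Since $AJ\circ i=AJ$, we conclude that
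$AJ_*:\bigoplus_{m\le n}W_{j,m}\to H_j(J)$ is an isomorphism for all large $n$.
As $W=\bigoplus_{j,m}W_{j,m}$, this proves (iii).
\end{proof}

\section{Convolution formalism}
\label{sec:convolution}

\subsection{Composition of correspondences}
We recall convolution in Borel--Moore homology from \cite[Sec.\ 2.6--2.7]{CG}.
Let $M_1,M_2,M_3$ be nonsingular varieties, and let $R\subset M_1\times M_2$ and
$S\subset M_2\times M_3$ be Zariski closed subsets, each proper over both
factors. Consider the set of triples $T=(R\times M_3)\cap(M_1\times S)$, and let
$\pi:T\to M_1\times M_3$ forget the middle term. For $u\in H^{\BM}_k(R)$ and
$v\in H^{\BM}_l(S)$, the intersection product with supports in
$M_1\times M_2\times M_3$ defines
\[
vu=\pi_*\bigl((u\times[M_3])\cap([M_1]\times v)\bigr)
\in H^{\BM}_{k+l-2\dim M_2}(\pi(T)).
\]
We use the following standard properties.
\begin{enumerate}[(a)]
\item Composition is associative, has the diagonal as unit, and is compatible
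with enlarging the supports $R$ and $S$.
\item If the $M_j$ lie over $B$ and the supports lie in the fibre products, then
composition commutes with restriction to an open subset of $B$.
\item Let $u^t$ denote the transpose of $u$, obtained by exchanging the factors.
For classes of even degree, $(vu)^t=u^tv^t$.
\item Suppose that $R$ and $S$ are nonsingular varieties, and that at a general
point of each irreducible component $T_\nu$ of $T$, one of the maps $R\to M_2$,
$S\to M_2$ is a submersion. Then the intersection is generically transverse, so
$[S][R]=\sum_\nu\pi_*[T_\nu]$.
\end{enumerate}

\subsection{Action on the central fibre}
Taking $M_1$ to be a point and $R=C^{[m]}\subset\cC^{[m]}$, we see that a class
$v$ supported in $\cC^{[m]}\times_B\cC^{[n]}$ induces a map
\[
H_*(C^{[m]})\to H_*(C^{[n]}),\qquad
\alpha\mapsto\pr_{2*}(\pr_1^*\alpha\cap v),
\]
where $\alpha$ is pulled back using \eqref{eqn:duality}. By (a), composing
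classes composes these maps.

Let $a_+$ be the class of the graph of $i:\cC^{[n]}\to\cC^{[n+1]}$, let
$c_+=[\cC^{[n,n+1]}]$, and put $a_-=a_+^t$ and $c_-=c_+^t$. We leave $n$ out of
the notation. Then $c_\pm$ induces $\mu_\pm[C]$ by definition, and $a_+$ induces
$i_*=\mpp$. The class $a_-$ acts by intersecting with the divisor
$i(\cC^{[n]})\subset\cC^{[n+1]}$. This divisor cuts out on $C^{[n+1]}$ the
Cartier divisor of Lemma \ref{thm:divisor}, so $a_-$ induces $i^!=\mmp$.

\subsection{Restriction to the smooth curves}
\begin{lemma}
\label{thm:restriction}
Let $R\subset\cC^{[m]}\times_B\cC^{[n]}$ be a closed subset whose fibres over
$B$ have dimension at most $e$. A class in $H^{\BM}_{2(b+e)}(R)$ which vanishes
over $U$ is zero.
\end{lemma}
\begin{proof}
By the localisation sequence, the class comes from the part of $R$ over
$B\setminus U$. This part has dimension less than $b+e$, so it has no
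Borel--Moore homology in degree $2(b+e)$.
\end{proof}

\subsection{Chow groups}
\label{sec:chow}
For Chow groups one defines $p^!$, $q^!$ and composition by the refined
intersection products of \cite[Ch.\ 8]{Ful}. Properties (a)--(d) remain valid
\cite[Ch.\ 8 and 16]{Ful}, as do the localisation sequence
\cite[Prop.\ 1.8]{Ful} and the projective bundle theorem
\cite[Prop.\ 3.1, Thm.\ 3.3]{Ful}. Nowhere do we use that the homology groups
are finite dimensional. The whole proof therefore applies with $A_k$ in place of
$H^{\BM}_{2k}$.

\section{Proof of the commutation relations}
\label{sec:relations}
By \eqref{eqn:omega}, the operators $\mpp$ and $\mmp$ commute. We shall show
that the classes
\[
u_1=a_+c_+-c_+a_+,\qquad u_2=a_-c_+-c_+a_--\id,\qquad u_3=c_-c_+-c_+c_-
\]
vanish in the homology of the relevant $\cC^{[m]}\times_B\cC^{[n]}$. Transposing
$u_1=0$ and $u_2=0$ gives $c_-a_-=a_-c_-$ and $c_-a_+-a_+c_-=\id$. Thus all of
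Theorem \ref{thm:main} (i) will follow.

\subsection{Reduction to smooth curves}
Take $\cC^{[n]}$ as the source. Then $u_1,u_2,u_3$ have degree $2(b+e)$ with
$e=n+1$, $n$, $n+1$, respectively. We claim that each is supported on a closed
set whose fibres over $B$ have dimension at most $e$. In what follows $\Gamma$
is a fibre of $\cC\to B$, and subscripts give the lengths of its subschemes.

\begin{itemize}
\item Both terms of $u_1$ are supported on the pairs $(Z_n,Z_{n+1}+x)$ with
$Z_n\subset Z_{n+1}$. Indeed, any subscheme of length $n+2$ containing $Z_n+x$
is such a $Z_{n+1}+x$. These pairs form a copy of $\Gamma^{[n,n+1]}$.

\item The class $c_+a_-$ is supported on the pairs $(Z_{n-1}+x,Z_n')$ with
$Z_{n-1}\subset Z_n'$, which form a copy of $\Gamma^{[n-1,n]}$. The class
$a_-c_+$ is supported on the pairs $(Z_n,Z_n')$ with $Z_n\subset Z_n'+x$. Such a
pair is of the previous kind if $x\in Z_n$, and has $Z_n=Z_n'$ otherwise. So
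$u_2$ is supported on the union of $\Gamma^{[n-1,n]}$ and the diagonal
$\Gamma^{[n]}$. For $n\ge1$ the latter is an image of $\Gamma^{[n-1,n]}$, and
for $n=0$ it is a point.

\item The class $c_-c_+$ is supported on the pairs $(Z_n,Z_n')$ lying in a
common $Z_{n+1}$, which form an image of
$\Gamma^{[n,n+1]}\times_{\Gamma^{[n+1]}}\Gamma^{[n,n+1]}$. The class $c_+c_-$ is
supported on the same set: if $Z_n$ and $Z_n'$ contain a common $Z_{n-1}$, take
$Z_{n+1}=Z_n\cup Z_n'$ when they are distinct and $Z_{n+1}=Z_n+x$ when they are
equal.
\end{itemize}

In each case Proposition \ref{thm:estimate} gives the claim. By Lemma
\ref{thm:restriction} and (b), it suffices to show that $u_1,u_2,u_3$ are zero
as cycles when $B=U$.

\subsection{The case of smooth curves}
\label{sec:smooth}
Assume $B=U$. Subschemes of the fibres are now effective divisors, and
$\cC^{[n,n+1]}$ is the nonsingular variety of pairs $(D,D+y)$. Its projection
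$p$ is smooth, and its projection $q$ is \'etale over the reduced divisors.

The table lists the irreducible components of the set of triples $T$ for each of
our six products. Here $D$ and $E$ run over the effective divisors of degrees
$n$ and $n-1$ on a varying fibre, and $y,z$ run over the points of that fibre.
The entries involving $E$ are absent if $n=0$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ll}
a_+c_+ & (D,\ D+y,\ D+x+y) & \\
c_+a_+ & (D,\ D+x,\ D+x+y) & \\ \hline
a_-c_+ & (E+x,\ E+x+y,\ E+y) & \text{and}\quad(D,\ D+x,\ D)\\
c_+a_- & (E+x,\ E,\ E+y) & \\ \hline
c_-c_+ & (E+z,\ E+y+z,\ E+y) & \text{and}\quad(D,\ D+y,\ D)\\
c_+c_- & (E+z,\ E,\ E+y) &
\end{array}
\]
The third and fifth rows have two entries because a point removed from $D+y$
either belongs to $D$ or equals $y$.

Every product has a factor $c_\pm$, and at a general point of every component
the middle divisor is reduced. So (d) applies, and each product is the sum of
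the pushforwards of the entries in its row under the map $\pi$ forgetting the
middle term.

On the first entry of each row $\pi$ is generically injective, since the middle
divisor of a general triple is determined by the outer two. Within each pair of
rows these entries have the same image, so they cancel in the commutator. Of the
two remaining entries, $(D,D+x,D)$ maps isomorphically to the diagonal and
contributes $\id$, while $(D,D+y,D)$ has one-dimensional fibres under $\pi$ and
contributes $0$. Hence $u_1=u_2=u_3=0$, which proves Theorem \ref{thm:main} (i).
\qed

\section{Dimension of flag Hilbert schemes}
\label{sec:flag}
It remains to prove Proposition \ref{thm:estimate}. For a finite subscheme
$Z\subset C$ and a point $y\in C$, let $\sigma(Z,y)$ be the dimension of the
socle of $\cO_Z$ at $y$, that is, of $(\cI_Z:\fm_y)/\cI_Z$. It is positive
exactly when $y\in Z$. Planarity is used only through the following well known
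fact.

\begin{lemma}
\label{thm:generators}
We have $\dim\cI_Z/\fm_y\cI_Z\le\sigma(Z,y)+1$.
\end{lemma}
\begin{proof}
This is clear if $y\notin Z$. Otherwise present $\widehat{\cO}_{C,y}$ as a
quotient of $P=\CC[[s,t]]$, and write $\cO_{Z,y}=P/I$. Since $P$ is regular of
dimension 2 and $P/I$ has rank 0, the minimal free resolution of $P/I$ has the
form $0\to P^r\to P^{r+1}\to P$. The Koszul resolution of $\CC$ identifies
$\Tor_2^P(P/I,\CC)$ with the socle, so $r=\sigma(Z,y)$. Thus $I$, and hence its
image in $\widehat{\cO}_{C,y}$, is generated by $\sigma(Z,y)+1$ elements.
\end{proof}

Let $\Sigma_{n,r}\subset C^{[n]}\times C$ be the locally closed set where
$\sigma=r$.

\begin{lemma}
\label{thm:socle}
If $\Sigma_{n,r}$ is not empty, then $\dim\Sigma_{n,r}\le n+1-r(r+1)/2$.
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=0$ there is only $\Sigma_{0,0}=C$.

Let $n\ge1$, and suppose first that $r\ge1$. Removing the socle at $y$ defines a
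map with constructible graph
\[
\Sigma_{n,r}\to C^{[n-r]}\times C,\qquad(Z,y)\mapsto(Z',y),\qquad
\cI_{Z'}=(\cI_Z:\fm_y).
\]
Let $(Z',y)\in\Sigma_{n-r,k}$ be a point of the image. Each preimage is
determined by the subspace $\cI_Z/\fm_y\cI_{Z'}$ of codimension $r$ in
$\cI_{Z'}/\fm_y\cI_{Z'}$. The latter space has dimension at most $k+1$ by Lemma
\ref{thm:generators}, so the fibre lies in a Grassmannian of dimension at most
$r(k+1-r)$. By induction, the part of $\Sigma_{n,r}$ over $\Sigma_{n-r,k}$ has
dimension at most
\[
n-r+1-\frac{k(k+1)}{2}+r(k+1-r)
=n+1-\frac{r(r+1)}{2}-\frac{(k-r)(k-r+1)}{2}.
\]
A product of two consecutive integers is non-negative, so this proves the bound
for $r\ge1$.

In particular the sets $\Sigma_{n,r}$ with $r\ge1$ have dimension at most $n$.
Their projections cover $C^{[n]}$, so $\dim C^{[n]}\le n$, and this gives the
bound for $r=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thm:estimate}]
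Let $Z\in C^{[n+1]}$. A subscheme of $Z$ of length $n$ amounts to a point
$y\in Z$ and a line in the socle at $y$. Hence $\dim q^{-1}(Z)=r-1$, where
$r=\max_y\sigma(Z,y)$. The subschemes $Z$ with a given value of $r$ lie in the
projection of $\Sigma_{n+1,r}$. By Lemma \ref{thm:socle}, the part of
$C^{[n,n+1]}\times_{C^{[n+1]}}C^{[n,n+1]}$ above them has dimension at most
\[
n+2-\frac{r(r+1)}{2}+2(r-1)=n+1-\frac{(r-1)(r-2)}{2}\le n+1.\qedhere
\]
\end{proof}

\end{document}
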